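\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\def\z{\mathbb Z}
\def\RP{\mathbb{RP}}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\fP{\mathfrak P}
\def\ol{\overline}

\title{Topological entanglement across an arbitrary hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the topological entanglement entropy of a unitary $n{+}1$-dimensional TQFT
across any hypersurface in $S^n$, and show that the associated generalized $S$-matrices are multiples of partial isometries.
For $n=3$ this proves the conjecture of Bridgeman, Brown and Elman on Walker-Wang models.
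It also answers a question left open by Grover, Turner and Vishwanath:
the entropy is determined by the homology of the hypersurface, for all theories, if and only if $n\le 4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Cut the ground state of a gapped system on $S^n$ along a hypersurface $Y$.
The entanglement entropy is expected to be a sum of local contributions from $Y$ and a topological term $S(Y)$.
When $n=2$, each circle of $Y$ contributes minus the logarithm of the total quantum dimension \cite{KP,LW}.
This paper settles two questions about larger $n$.

The first concerns Walker-Wang models \cite{WW}, where $n=3$ and the input is a unitary premodular category $C$.
Bridgeman, Brown and Elman expressed the topological entropy in terms of the singular values of the ``connected $S$-matrices'' of $C$.
They conjectured that the result is always the logarithm of the dimension of the M\"uger center \cite[Conjecture 1]{BBE}.
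The symmetric and modular cases were known \cite{BP}, and the cases they added include pointed categories and categories of rank at most five.
We prove the conjecture for all $C$, by finding every singular value. (See \ref{ss-ww}.)

The second goes back to Grover, Turner and Vishwanath \cite{GTV}.
They argued that $S(Y)$ is linear in the Betti numbers of $Y$ when $n=3$ (see also \cite{ZHB}).
In higher dimensions they took linearity as an assumption, and left open whether finer invariants of $Y$ can appear.
Abelian higher gauge theories are sensitive to torsion \cite{IPQT},
but there, as in BF theory \cite{FV}, the answer is still a function of homology.
We show that homology suffices for every theory when $n\le4$, and that it does not suffice for any $n\ge5$.
The counterexample is an explicit lattice gauge theory. (See \ref{ss-five}.)

Both answers come from one picture.
Write $S^n=U\cup_YV$, and glue three $n{+}1$-balls in a chain, first along $V$ and then along $U$.
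The boundary of the result is again $U\cup_YV$.
If the ground state on $S^n$ is unique, three balls are therefore a scalar multiple of one ball.
Cutting this relation open gives the identity $ss^\dagger s=\lambda s$ for $S$-matrices.
Closing it up gives the entropy in terms of a single closed manifold, which can be classified exactly in low dimensions.

Computing entropies by gluing replicas in a TQFT is standard \cite{DFLN}; see \cite{DGP} for a multipartite version.
That the topological term does not depend on the R\'enyi index was observed for $n=2$ in \cite{FHHW}.
For the ordinary $S$-matrix of a premodular category, the identity above follows from formulas in \cite{Mu}.
To cut along manifolds with boundary we use Walker's path integral \cite{W}.

For a general TQFT, $S(Y)$ will be \emph{defined} by the replica formula.
We compare it with exact lattice entropies in two cases, Walker-Wang models and finite higher gauge theories.
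The separate problem in \cite{BBE} about entropies near a physical boundary is not treated here.

\section{The formula}

\subsection{The entropy}

Throughout, $n\ge2$ and manifolds are oriented and PL.
Let $Y\subset S^n$ be a nonempty closed locally flat hypersurface, possibly disconnected.
It splits $S^n$ into two regions $U$ and $V$ with $\partial U=\partial V=Y$.

Take $2k$ copies $B_1,\ldots,B_{2k}$ of $B^{n+1}$, with alternating orientations.
Glue $B_{2i-1}$ to $B_{2i}$ along $V$, and $B_{2i}$ to $B_{2i+1}$ along $U$, with indices taken mod $2k$.
Call the result $M_k$.
Then $M_1=S^{n+1}$, and $M_k$ is a $k$-fold cyclic cover of $S^{n+1}$ branched along $Y$.
We write $M$ or $M(Y)$ for $M_2$.

Let $Z$ be a simple unitary $n{+}1$-dimensional TQFT, as defined in \ref{ss-hyp}, and put $z=Z(S^{n+1})$.
The topological R\'enyi entropies are
\[
S_k(Y)=\frac1{1-k}\log\frac{Z(M_k)}{z^k},\qquad k\ge2 .
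\]

\begin{thm}\label{t-main}
The numbers $Z(M_k)$ are positive, and all the $S_k(Y)$ are equal to
\[
S(Y)=-\log\frac{Z(M(Y))}{z^2}.
\]
Moreover $S(Y)$ is the sum of its values on the components of $Y$.
\end{thm}

\begin{thm}\label{t-threshold}
Let $b_i$ denote the Betti numbers of $Y$.
\begin{itemize}
\item For $n\le3$, $S(Y)$ is a linear function of $b_0$ and $b_1$.
\item For $n=4$, $S(Y)$ is a linear function of $b_0$, $b_1$ and the numbers $t_q$,
where $q$ is a prime power and $t_q$ counts the summands $\z/q$ of $H_1(Y;\z)$.
\item For each $n\ge5$ there are a simple unitary $Z$ and connected hypersurfaces $Y,Y'\subset S^n$
with $H_*(Y;\z)\cong H_*(Y';\z)$ and $S(Y)=S(Y')+\log2$.
\end{itemize}
\end{thm}

Theorem \ref{t-main} is proved in Section \ref{s-proof}.
Theorem \ref{t-threshold} is proved one dimension at a time in Section \ref{s-special}.
Both use the following description of $M$, whose proof is in \ref{ss-top}.

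\begin{lem}\label{l-top}
Let $T=B_1\cup B_2\cup B_3\subset M$.
\begin{enumerate}
\item $\partial T=U\cup_YV=S^n$, and $M_k\cong M_{k-1}\#M$ for $k\ge2$.
\item $M$ is the double of a compact codimension zero submanifold of $\mathbb R^{n+1}$.
In particular $M$ is spin and has signature zero.
\item $M(Y'\sqcup Y'')\cong M(Y')\#M(Y'')\#(S^1\times S^n)$.
\item If $Y$ is connected, then $T\simeq\Sigma U\vee\Sigma V$, $M$ is simply connected,
and $H_i(M)\cong H_{i-1}(Y)$ for $2\le i\le n-1$.
\end{enumerate}
\end{lem}

\subsection{TQFTs}\label{ss-hyp}

A unitary TQFT is a symmetric monoidal functor from $n{+}1$-dimensional bordisms to finite-dimensional Hilbert spaces,
taking reversed bordisms to adjoints.
It is simple if $\dim Z(S^n)=1$.
No extension to higher codimension is assumed.

The vector $Z(B^{n+1})$ is the unit of the algebra $Z(S^n)$, so it is nonzero and $z>0$.
Simplicity gives
\[
Z(W\#W')=\frac{Z(W)Z(W')}{z},\qquad Z(S^1\times S^n)=1 .
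\]
We will also use the following.
\begin{quote}
$(*)$ If $N\subset S^{n+1}$ is a compact codimension zero submanifold, then $Z$ is positive on the double of $N$.
\end{quote}
Indeed the value on the double is $\|Z(N)\|^2$, and $Z(N)\ne0$ because pairing it with the complement of $N$ gives $z$.

\subsection{$S$-matrices}\label{ss-smat}

Now let $C$ be a pivotal $n$-category over $\mathbb C$, in the sense of \cite{W}.
For an $n$-manifold $R$ and a string diagram $c$ on $\partial R$, let $A(R;c)$ be the skein space:
linear combinations of diagrams on $R$ with boundary $c$, modulo local relations.
We need the following theorem \cite[Section 4.1]{W}.

Suppose that the spaces $A(S^j\times B^{n-j};c)$ are finite-dimensional and that the skein categories of $S^j\times B^{n-j-1}$ are semisimple.
Suppose also that $\ev:A(S^n)\to\mathbb C$ is an invariant functional inducing nondegenerate pairings on the spaces $A(B^n;c)$.
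Then there are functionals $Z(W):A(\partial W)\to\mathbb C$, one for each $n{+}1$-manifold $W$,
which are invariant under homeomorphisms and satisfy $Z(B^{n+1})=\ev$ and the gluing formula
\[
Z(W_{\rm gl})(x_{\rm gl})=\sum_e\frac{Z(W)(x\cup e\cup\ol e)}{\langle e,e\rangle}.
\]
Here $W_{\rm gl}$ is obtained by identifying two copies of $R$ in $\partial W$,
and $x$ is a diagram on the rest of $\partial W$ which meets $\partial R$ in $c$.
The sum is over an orthogonal basis of $A(R;c)$ for the nondegenerate form $\langle e,f\rangle=Z(R\times I)(e\cup\ol f)$.

We make three further assumptions.
\begin{itemize}
\item $A(S^n)$ is one-dimensional.
\item Conjugation of diagrams is anti-linear, and $Z(\ol{B^{n+1}})(\ol x)=\ol{\ev(x)}$.
\item The spaces $A(U;c)$ and $A(V;\ol c)$ are finite-dimensional and their forms are positive definite.
\end{itemize}
For a diagram $c$ on $Y$, choose orthonormal bases $\{e_i\}$ of $A(U;c)$ and $\{f_j\}$ of $A(V;\ol c)$.
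The generalized $S$-matrix is
\[
(s_c)_{ij}=\ev(e_i\cup f_j).
\]

\begin{thm}\label{t-s}
For every $c$ we have $s_cs_c^\dagger s_c=\lambda s_c$, where $\lambda=Z(M)/Z(S^{n+1})$.
Thus every nonzero eigenvalue of $s_c^\dagger s_c$ equals $\lambda$, whatever the boundary condition $c$.
\end{thm}

The proof is in \ref{ss-sproof}.

\section{Special cases}\label{s-special}

By Theorem \ref{t-main} it is enough to compute $S(Y)$ for connected $Y$.
In each case below we identify $M$, or enough about it, and substitute into the formula.

\subsection{$n=2$}

Here $U$ and $V$ are disks and $M=S^3$.
So $S(Y)=b_0\log z$, which is the familiar answer.

\subsection{$n=3$}

Let $Y$ be a connected surface of genus $g$, knotted in $S^3$ in any way.
By Lemma \ref{l-top}, $M$ is simply connected and spin, with signature zero and $b_2(M)=2g$.
Its intersection form is therefore that of $\#^g(S^2\times S^2)$.
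Closed simply connected smooth 4-manifolds with isomorphic forms become diffeomorphic
after adding enough copies of $S^2\times S^2$ \cite{Wall}.
These copies can be cancelled, as in \cite{R}, because $Z(S^2\times S^2)>0$ by $(*)$.
Hence $Z(M)=z\,(Z(S^2\times S^2)/z)^g$.
Summing over components,
\[
S(Y)=b_0\log z-\frac{b_1}2\log\frac{Z(S^2\times S^2)}z
=-b_0\log\frac{Z(S^2\times S^2)}{z^2}+\frac{\chi(Y)}2\log\frac{Z(S^2\times S^2)}z .
\]
The Euler characteristic term is local, so only one constant is universal, as predicted in \cite{GTV}.

\subsection{Walker-Wang}\label{ss-ww}

Let $C$ be a unitary premodular category, with quantum dimensions $d_a$ and $\cD^2=\sum_ad_a^2$.
Let $C'$ be its M\"uger center, and put $\dim C'=\sum_{a\in C'}d_a^2$.

We recall the definitions from \cite{BBE}.
For simple objects $a$ and $c$, choose an orthogonal basis of vertices $\alpha:c\to a\otimes a^*$ with
$\alpha^\dagger\alpha=(d_a/\sqrt{d_c})\,\mathrm{id}_c$.
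The connected $S$-matrix $\cS_c$ has rows $(a,\alpha)$ and columns $(b,\beta)$.
Its entry is $1/\cD$ times the evaluation of a Hopf link labeled by $a$ and $b$,
whose components are joined by an unknotted edge labeled $c$, with vertices $\alpha^\dagger$ and $\beta$.
By \cite[Theorem 2]{BBE}, the topological entanglement entropy of the lattice model is
\[
\delta=\sum_c\sum_{\mu}\frac{\mu}{\cD^2}\log\frac{\mu}{d_c},
\]
where $\mu$ runs through the nonzero eigenvalues of $\cS_c^\dagger\cS_c$, with multiplicity.
The conjecture is that $\delta=\log\dim C'$.

\begin{thm}
Every nonzero eigenvalue of $\cS_c^\dagger\cS_c$ equals $d_c\dim C'$.
Consequently $\delta=\log\dim C'$.
\end{thm}

\begin{proof}
Regard $C$ as a 3-category, with $\ev$ the usual evaluation of ribbon graphs in $S^3$, so that $\ev(\emptyset)=1$.
Walker's theorem applies \cite[Section 3.2]{W}.
The space $A(S^3)$ is one-dimensional, and reflecting a graph and taking adjoints of its labels conjugates its evaluation.
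Let $U$ and $V$ be the solid tori of the genus one splitting of $S^3$.
For the boundary condition take a single point of $Y$ labeled $c$.

Any diagram in $U$ can be fused so that it crosses a meridian disk in one simple strand, and what remains lies in a ball.
So $A(U;c)$ is spanned by the diagrams $x_{a,\alpha}$ made of the core of $U$, labeled $a$,
with one vertex $\alpha$ joined to the boundary point.

To compute their inner products, cut $U\times I$ along (meridian disk)$\times I$, obtaining a 4-ball.
For $x_{a,\alpha}$ and $x_{a',\alpha'}$, the skein space of the cut is $\Hom(a,a')$.
This is zero unless $a=a'$, and then it is spanned by $\mathrm{id}_a$, with $\langle\mathrm{id}_a,\mathrm{id}_a\rangle=d_a$.
The diagram on the boundary of the 4-ball is a theta graph.
The gluing formula gives
\[
\langle x_{a,\alpha},x_{a',\alpha'}\rangle
=\delta_{aa'}\frac{\tr(\alpha'^\dagger\alpha)}{d_a}
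=\delta_{aa'}\delta_{\alpha\alpha'}\sqrt{d_c}.
\]
So the form is positive definite, and the $d_c^{-1/4}x_{a,\alpha}$ are an orthonormal basis.
The same holds for $V$.
Joining a diagram in $U$ to one in $V$ gives the graph which defines $\cS_c$, so
\[
s_c=\frac{\cD}{\sqrt{d_c}}\,\cS_c .
\]
(Conventions about duals and framings change these matrices only by unitary factors.)

We find $\lambda$ from the case $c=1$, where $s=s_1$ is the matrix of Hopf link evaluations.
Let $d$ be the vector $(d_a)$.
The entry $(sd)_a$ is $\cD^2d_a$ if $a\in C'$ and zero otherwise \cite{Mu}.
For $a\in C'$ we have $s_{ab}=d_ad_b$.
Therefore $s^\dagger sd=\cD^2\dim C'\cdot d$, and Theorem \ref{t-s} forces $\lambda=\cD^2\dim C'$.

By the same theorem, the nonzero eigenvalues of $\cS_c^\dagger\cS_c=(d_c/\cD^2)s_c^\dagger s_c$ all equal $d_c\dim C'$.
So every logarithm in the formula for $\delta$ is $\log\dim C'$.
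The coefficients sum to $1$, because $\sum_c\tr\cS_c^\dagger\cS_c=\cD^2$ \cite[Section II]{BBE}.
\end{proof}

Since $Z(S^4)=\cD^2$ in this normalization, we have $\delta=\log(Z(S^2\times S^2)/z^2)$.
This is the universal constant of the previous subsection.

\subsection{$n=4$}

Let $Y\subset S^4$ be connected.
By Lemma \ref{l-top}, $M$ is a simply connected spin 5-manifold with $H_2(M)\cong H_1(Y)$.
Smale \cite{Sm} showed that such a manifold is a connected sum of copies of $S^2\times S^3$ and of manifolds $P_q$.
There is one $P_q$ for each prime power $q$, and $H_2(P_q)=\z/q\oplus\z/q$.
So $M$ has $b_1$ summands $S^2\times S^3$ and $t_q/2$ summands $P_q$.
Since $Z(M)>0$, the value of $Z$ on each summand is nonzero.
Summing over components,
\[
S(Y)=b_0\log z-b_1\log\frac{Z(S^2\times S^3)}z-\sum_{q:\,t_q>0}\frac{t_q}2\log\frac{|Z(P_q)|}z .
\]
This proves the second part of Theorem \ref{t-threshold}.
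The torsion terms are already needed for 2-form $\z/r$ gauge theory, as one sees by taking $X=K(\z/r,2)$ below.

\subsection{Finite higher gauge theories}\label{ss-gauge}

Let $X$ be a connected space with finite homotopy groups, and with $\pi_i(X)=0$ for $i\ge n$.
Write $|\cdot|$ for homotopy cardinality (see Appendix \ref{s-count}).
Quinn's TQFT \cite{Q} has $Z(W)=|\Map(W,X)|$ on closed $n{+}1$-manifolds.
The state space of an $n$-manifold $R$ consists of the functions on $[R,X]$, with a positive diagonal inner product.
This theory is unitary, and it is simple because $[S^n,X]$ is a point.

There is a corresponding lattice state.
Model $X$ by a minimal Kan complex, which has finitely many simplices in each dimension.
Let $K$ be a triangulation of $S^n$, with ordered vertices, in which $U$ and $V$ are subcomplexes.
Let $\psi$ be the equal-weight superposition of all simplicial maps $K\to X$.
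(For $X=BG$ this is the ground state of Kitaev's model.)
As in \cite{GTV}, the labels on $Y$ are visible from both sides, so that
\[
\psi\propto\sum_{f:K\to X}\bigl|f|_U\bigr\rangle\otimes\bigl|f|_V\bigr\rangle .
\]
Let $f_j(Y)$ be the number of $j$-simplices of $Y$, and put
\[
w_j=\prod_{k>j}|\pi_k(X)|^{(-1)^{k-j-1}} .
\]

\begin{prop}\label{p-gauge}
The entanglement entropy of $\psi$ is exactly $\sum_jf_j(Y)\log w_j+S(Y)$, and
\[
S(Y)=-\log|\Map(Y,\Omega X)| .
\]
If $Y$ is connected, this equals $\log|X|-\log|\Map_*(\Sigma U\vee\Sigma V,X)|$.
\end{prop}

\begin{proof}
Group the terms of $\psi$ by the restriction $g=f|_Y$.
This gives a Schmidt decomposition $\sum_gu_g\otimes v_g$,
in which $\|u_g\|^2$ and $\|v_g\|^2$ count the extensions of $g$ over $U$ and over $V$.
By Lemma \ref{l-count}, these numbers depend only on the homotopy class of $g$.

A term is nonzero exactly when $g$ extends over $S^n$, which happens exactly when $g$ is null-homotopic.
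So the entropy is the logarithm of the number of null-homotopic $g$.
By Lemma \ref{l-count} again, that number is $\prod_jw_j^{f_j(Y)}$ times the homotopy cardinality of the trivial component of $\Map(Y,X)$.
The loop space of this component is $\Map(Y,\Omega X)$, so its cardinality is $|\Map(Y,\Omega X)|^{-1}$.

It remains to compute $S(Y)$, and by additivity we may take $Y$ connected.
Put $P=\Sigma U\vee\Sigma V$.
By Lemma \ref{l-top}, $M$ is obtained from $T\simeq P$ by attaching an $n{+}1$-cell.
As $\pi_i(X)=0$ for $i\ge n$, we get $Z(M)=|X|\,|\Map_*(P,X)|$ and $z=|X|$.
This proves the last sentence of the proposition.

Now consider the pinch map $\Sigma Y\to\Sigma Y\vee\Sigma Y\to P$ between simply connected spaces.
By Mayer-Vietoris it is an isomorphism on $H_i$ for $i<n$, and $H_n(P)=0$ by Alexander duality.
So it is $n$-connected, and $\Map_*(P,X)\simeq\Map_*(\Sigma Y,X)=\Map_*(Y,\Omega X)$.
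Finally $|\Map(Y,\Omega X)|=|\Omega X|\,|\Map_*(Y,\Omega X)|$ and $|\Omega X|=|X|^{-1}$.
\end{proof}

For $X=BG$ we recover $-b_0\log|G|$.
For products of Eilenberg-MacLane spaces we recover homological formulas like those of \cite{GTV,IPQT}.
In general the $k$-invariants of $X$ contribute as well.

\subsection{$n\ge5$}\label{ss-five}

Let $X$ be the homotopy fiber of the Pontryagin square
\[
\fP:K(\z/2,2)\to K(\z/4,4).
\]
Its only nonzero homotopy groups are $\pi_2=\z/2$ and $\pi_3=\z/4$, so Proposition \ref{p-gauge} applies.

For a connected finite complex $P$, let $\nu(P)$ be the number of classes $b\in H^2(P;\z/2)$ with $\fP(b)=0$.
Consider the map $\Map_*(P,X)\to\Map_*(P,K(\z/2,2))$.
Its homotopy fiber over $b$ is empty if $\fP(b)\ne0$, and otherwise is equivalent to $\Map_*(P,K(\z/4,3))$.
Hence
\[
|\Map_*(P,X)|=\nu(P)\,h(P),
\]
where $h(P)$ is a product of orders of cohomology groups and their inverses, and so depends only on $H_*(P;\z)$.
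By naturality of $\fP$, the number $\nu$ is multiplicative under wedge sums.

Embed $\RP^3$ in $S^5\subset\mathbb C^3$ as the set $z_1^2+z_2^2+z_3^2=0$, and include $S^5$ in $S^n$.
Let $U$ be a tubular neighborhood, so that $Y=\RP^3\times S^{n-4}$.
Let $U'$ be a regular neighborhood of a copy of $\RP^2\vee S^3$ in $S^n$, and let $Y'=\partial U'$.
Write $V$ and $V'$ for the complementary regions.
All of these spaces are connected, since the cores have codimension at least two.

The regions $U$ and $U'$ have isomorphic homology.
By Alexander duality so do $V$ and $V'$, and by Mayer-Vietoris so do $Y$ and $Y'$.
The factors $h$ therefore agree, and we only need to compare the factors $\nu$.

\begin{itemize}
\item $\nu(\Sigma V)=\nu(\Sigma V')$.
The group $H_1(V)\cong H^{n-2}(U)$ is $\z$ if $n=5$ and zero if $n>5$.
So each class in $H^2(\Sigma V;\z/2)$ is pulled back from $\Sigma S^1=S^2$, and $\fP$ vanishes on it.
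The same goes for $V'$.

\item $\nu(\Sigma U')=2$.
The nonzero class is pulled back from $\Sigma\RP^2$, which has no cohomology in degree four.

\item $\nu(\Sigma U)=1$.
Identify $\RP^3$ with $SO(3)$, and let $\xi$ be the $SO(3)$-bundle over $\Sigma SO(3)$ whose clutching function is the identity.
It is nontrivial over $\Sigma\RP^1$, so $w_2(\xi)$ is the nonzero class.
The double cover $S^3\to SO(3)$ suspends to a map $S^4\to\Sigma SO(3)$ of degree two.
This pulls $\xi$ back to the bundle given by a generator of $\pi_3SO(3)$, which has $p_1=\pm4$.
So $p_1(\xi)=\pm2$ in $H^4(\Sigma\RP^3;\z)=\z$.
Every $SO(3)$-bundle satisfies $\fP(w_2)\equiv p_1$ mod $4$ \cite{DW}, and so $\fP(w_2(\xi))\ne0$.
\end{itemize}

Proposition \ref{p-gauge} now gives
\[
S(Y)=S(Y')+\log2 ,
\]
and the proof of Theorem \ref{t-threshold} is complete.
The same difference appears in the exact entropies of the lattice state $\psi$, once the terms linear in the face numbers are removed.
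Note that not even the homology of the two regions distinguishes the two cuts.

\subsection{Remote detectability}

Return to the setting of \ref{ss-smat}.
Theorem \ref{t-s} says that the $S$-matrices can fail to be unitary (after scaling) only by having a kernel.
Here is a criterion for when they do.

\begin{prop}
Every $s_c$ has linearly independent rows if and only if $A(U\cup_Y\ol U)$ is one-dimensional.
\end{prop}

\begin{proof}
By the gluing theorem for skein spaces \cite[Appendix A]{W}, a functional on $A(U\cup_Y\ol U)$ is a family of forms
on the spaces $A(U;c)$ which is compatible with sliding collars across $Y$.
The inner products are one such family, and they are nondegenerate.
So these functionals correspond to families of operators $F_c$ on $A(U;c)$ which commute with attaching collars.

Suppose the space of functionals is one-dimensional.
By the gluing formula, $Z(B_1\cup_VB_2)$ has matrices $s_cs_c^\dagger$.
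These must all be the same multiple of the identity, and the multiple is nonzero because $\ev\ne0$.

Conversely, suppose the rows are independent, and let $\{F_c\}$ commute with collars.
Then $(x,y)\mapsto\ev(F_cx\cup y)$ defines a functional on $A(S^n)$, which must be $t\ev$ for some scalar $t$.
So $\ev((F_c-t)x\cup y)=0$ for all $y$, and $F_c=t$.
\end{proof}

For example, let $U=S^p\times B^{q+1}$ and $V=B^{p+1}\times S^q$, with $p+q=n-1$.
Then the matrices $\lambda^{-1/2}s_c$ are all unitary exactly when $S^p\times S^{q+1}$ and $S^{p+1}\times S^q$ have one-dimensional skein spaces.
When $c$ is empty, $s_c$ is the ``higher $S$-matrix'' of linked spheres.
Johnson-Freyd and Reutter have announced an invertibility theorem for that matrix (see \cite{JFR}), and no novelty is claimed for it here.
A related unitarity statement for ``pairing manifolds'' appears in \cite{SHM}.

\section{Proof of the formula}\label{s-proof}

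\subsection{The replica manifolds}\label{ss-top}

This subsection proves the four parts of Lemma \ref{l-top}.

(1) The unglued parts of the boundary of $T$ are $U\subset\partial B_1$ and $V\subset\partial B_3$, and they meet along $Y$.
So $\partial T=S^n$, and $T$ is $M$ with the interior of $B_4$ removed.
For $k\ge2$, the first three balls of $M_k$ form a copy of $T$.
Replacing them by a single ball turns $M_k$ into $M_{k-1}$.
Hence $M_k\cong M_{k-1}\#M$.

(2) Let $N=B_1\cup_VB_2$.
The identifications $B_1\to B_4$ and $B_2\to B_3$ exhibit $M$ as the double of $N$.
Now $N$ is $S^{n+1}$ slit open along $U$, so it is homeomorphic to the complement of an open regular neighborhood of $U$.
Thus $N$ embeds in $\mathbb R^{n+1}$.
It follows that $M=\partial(N\times I)$ bounds a spin manifold.

(3) The manifold $M(Y)$ is the double cover of $S^{n+1}$ in which every meridian of $Y$ has nontrivial monodromy.
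Meridians generate $H_1(S^{n+1}\setminus Y)$, so this cover depends only on the isotopy class of $Y$ in $S^{n+1}$.
Push $Y'$ slightly above the equator $S^n$ and $Y''$ slightly below it.
The preimage of the equator is now a pair of spheres.
The preimages of the hemispheres are $M(Y')$ and $M(Y'')$, each with two balls removed.
Gluing them gives the stated connected sum.

(4) Collapsing the contractible subspace $B_2$ gives $T\simeq B_1/V\vee B_3/U\simeq\Sigma V\vee\Sigma U$.
If $Y$ is connected then so are $U$ and $V$, so $T$ and $M$ are simply connected.
For $2\le i\le n-1$ we have
\[
H_i(M)\cong H_i(T)\cong H_{i-1}(U)\oplus H_{i-1}(V)\cong H_{i-1}(Y),
\]
the last step by Mayer-Vietoris. \qed

\subsection{From replicas to entropy}

We can now prove Theorem \ref{t-main}.
Part (2) of the lemma and $(*)$ give $Z(M)>0$.
Part (1) and the connected sum formula give
\[
\frac{Z(M_k)}{z^k}=\left(\frac{Z(M)}{z^2}\right)^{k-1}.
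\]
So $Z(M_k)>0$, and $S_k(Y)=-\log(Z(M)/z^2)$ for every $k\ge2$.
Part (3) gives
\[
\frac{Z(M(Y'\sqcup Y''))}{z^2}=\frac{Z(M(Y'))}{z^2}\cdot\frac{Z(M(Y''))}{z^2},
\]
which is additivity. \qed

\subsection{Cutting the relation open}\label{ss-sproof}

Finally we prove Theorem \ref{t-s}.
The boundary of $T$ is $S^n$, and $A(S^n)$ is one-dimensional.
So there is a scalar $\lambda$ with
\[
Z(T)=\lambda\ev .
\]
Since $T$ depends only on $Y$, so does $\lambda$.
Capping off with a ball gives $Z(M)=\lambda Z(S^{n+1})$.
If $e$ spans $A(S^n)$, then $Z(S^{n+1})=|\ev(e)|^2/\langle e,e\rangle\ne0$, and so $\lambda$ is as stated.

On the other hand we can compute $Z(T)$ by applying the gluing formula twice, along $V$ and then along $U$.
With the orthonormal bases of \ref{ss-smat},
\begin{align*}
Z(T)(e_i\cup f_j)
&=\sum_{k,l}Z(B_1)(e_i\cup f_k)\;Z(B_2)(\ol{e_l}\cup\ol{f_k})\;Z(B_3)(e_l\cup f_j)\\
&=\sum_{k,l}(s_c)_{ik}\,\ol{(s_c)_{lk}}\,(s_c)_{lj}.
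\end{align*}
The left side is $\lambda(s_c)_{ij}$, and the right side is $(s_cs_c^\dagger s_c)_{ij}$.
Multiplying on the left by $s_c^\dagger$ gives $(s_c^\dagger s_c)^2=\lambda s_c^\dagger s_c$, which is the statement about eigenvalues. \qed

\appendix

\section{Counting simplicial maps}\label{s-count}

The homotopy cardinality $|F|$ of a space with finite total homotopy is the sum over its components of $\prod_{i\ge1}|\pi_i|^{(-1)^i}$.
It is multiplicative in fibrations with connected base.
In particular $|\Omega F|=|F|^{-1}$ when $F$ is connected.

The lemma below is a standard kind of count; compare \cite{FMP} for crossed complexes.
Let $X$ and $w_j$ be as in \ref{ss-gauge}.
Minimality of $X$ means that two simplices which are homotopic relative to their boundary are equal \cite[Section 9]{May}.

\subsection{The count}

\begin{lem}\label{l-count}
Let $L'\subset L$ be finite ordered simplicial complexes, with $L'$ possibly empty, and let $g:L'\to X$ be a simplicial map.
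Let $F$ be a union of components of the fiber of $\Map(L,X)\to\Map(L',X)$ over $g$.
Then the number of simplicial maps $L\to X$ lying in $F$ is
\[
|F|\prod_{\sigma\in L\setminus L'}w_{\dim\sigma}.
\]
\end{lem}

\begin{proof}
Suppose first that $L$ is obtained from $L'$ by adding one $j$-simplex.
The fiber is empty or equivalent to $\Omega^jX$.
By minimality each of its components contains exactly one simplicial map.
Each component has homotopy groups $\pi_{j+1}(X),\pi_{j+2}(X),\ldots$, and so has cardinality $1/w_j$.
This proves the lemma in this case.

In general write $L=L''\cup\sigma$ with $L'\subset L''$, and restrict from $L$ to $L''$.
Let $F''$ be a component of the space of extensions of $g$ over $L''$.
The fibers of $F$ over the points of $F''$ all have the same cardinality, say $\phi$.
By the first case, each simplicial map in $F''$ has $w_{\dim\sigma}\phi$ extensions in $F$.
By induction there are $|F''|\prod_{\tau\in L''\setminus L'}w_{\dim\tau}$ such maps.
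The part of $F$ over $F''$ has cardinality $\phi\,|F''|$, so summing over $F''$ gives the formula.
\end{proof}

\end{document}
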